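\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Unbounded bifurcation branches and spike formation in a chemotaxis model with signal-dependent sensitivity and logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positive steady states of
\[
\begin{cases}
u_t=u_{xx}-\chi\big(\frac{u^m}{(1+v)^\beta}v_x\big)_x+au-bu^{1+\alpha}, & 0<x<L,\\
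0=v_{xx}-\mu v+\nu u^\gamma, & 0<x<L,
\end{cases}
\]
with Neumann boundary conditions and $a,b>0$. Chen, Ruau, and Shen obtained a local pitchfork bifurcation from the constant state $u^*$ and a three-way alternative for its continuation. They left open whether there are steady states whose maxima stay above $u^*$ as $\chi\to\infty$.

We prove that every branch bifurcating from $u^*$, and each half of every pitchfork, continues to $\chi=\infty$. This holds on a larger range of exponents, and the full branches require no simplicity or nondegeneracy hypothesis. We also prove, for all exponents, that the number of critical points of $v$ is bounded on each branch. For $m\ge1$ it follows that $\liminf_{\chi\to\infty}\max u\ge M_*$ along every branch, with an explicit $M_*\in(u^*,\infty]$. This answers the open question. When $m,\gamma\ge1$ and $m+\gamma<3$, the solutions on every branch converge along subsequences to equally spaced spikes of height exactly $M_*$, and steady states with any prescribed number of such spikes exist.
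\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Keller--Segel type system
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}-\chi\Big(\dfrac{u^m}{(1+v)^\beta}v_x\Big)_x+au-bu^{1+\alpha}, & x\in(0,L),\\[2mm]
0=v_{xx}-\mu v+\nu u^\gamma, & x\in(0,L),\\
u_x=v_x=0, & x=0,L.
\end{cases}
\end{equation}
A population of density $u$ grows logistically and is attracted by a signal $v$ that it produces. We fix $a,b,m,\alpha,\gamma,\mu,\nu,L>0$ and $\beta\ge0$, and vary the sensitivity coefficient $\chi>0$.

Two basic questions are whether the patterns created at the loss of stability of the constant state persist for all larger $\chi$, and what they look like as $\chi\to\infty$. In the minimal model $a=b=0$ the stationary flux vanishes, so monotonicity is preserved along the first branch. Wang and Xu~\cite{WX} answered both questions in this way for a class of such models; see also \cite[Theorem~1.3(3)]{CRS}.

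With a logistic source this argument is not available. Wang, Yan, and Gai~\cite{WYG}, Kurt, Shen, and Xue~\cite{KSX}, and Chen, Ruau, and Shen~\cite{CRS} obtained global alternatives, and showed that a branch reaches $\chi=\infty$ if it is not compact. Ma and Wang~\cite{MW} studied global bifurcation for a volume-filling model. Spikes were analyzed by formal asymptotics in \cite{KWA,KWW}. For $m=\gamma=\alpha=1$ and $\beta=0$, Kong, Wei, and Xu~\cite{KWX} constructed a linearly stable boundary spike, and its reflections, by Lyapunov--Schmidt reduction near $\chi=\infty$.

Here we connect the bifurcation points to the spikes. The main new ingredient is a substitute for monotonicity: the number of critical points of $v$ is conserved along a branch once it exceeds a threshold independent of $\chi$.

\subsection{A brief review of known results}

The positive constant solution of \eqref{main} is $u^*=(a/b)^{1/\alpha}$, $v^*=\frac\nu\mu(u^*)^\gamma$. Put
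\[
h=m+\gamma-1,\qquad K=\frac{\nu\gamma(u^*)^h}{(1+v^*)^\beta},\qquad
\lambda_n=\frac{n^2\pi^2}{L^2},\qquad \phi_n=\cos\frac{n\pi x}{L}.
\]
The \emph{critical values} and the instability threshold are
\[
\chi_n^*=\frac{(\lambda_n+a\alpha)(\lambda_n+\mu)}{K\lambda_n}\quad(n\ge1),\qquad \chi^*=\min_{n\ge1}\chi_n^*.
\]
For $k\ne n$ we have $\chi_k^*=\chi_n^*$ exactly when $\lambda_k\lambda_n=a\alpha\mu$. We call such a value \emph{double}, and the others \emph{simple}. There are at most finitely many double values.

By a \emph{solution} we always mean a positive classical steady state. We write it as $(\chi,u)$, since $u$ determines $v$. Let $\cS$ be the set of nonconstant solutions with $\chi>0$, and set
\[
p_n=(\chi_n^*,u^*),\qquad \widehat\cS=\cS\cup\{p_n:n\ge1\}\subset\R\times C^1([0,L]).
\]
By the equations, the $C^1$ and $H^2$ topologies agree on $\widehat\cS$. The \emph{branch} $\cC_n$ is the connected component of $\widehat\cS$ containing $p_n$.

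If $\chi_n^*$ is simple, then $\widehat\cS$ is an arc near $p_n$, by the Crandall--Rabinowitz theorem~\cite{CR}. We parametrize the arc by the coefficient $s$ of $\phi_n$ in $\ln(u/u^*)$. For small $s_1>0$, let $\cG_n^\pm$ be the part with $0<\pm s<s_1$. The \emph{half-branch} $\cC_n^\pm$ is the component of $\cC_n\setminus\cG_n^\mp$ containing $\cG_n^\pm$.

Suppose that $\chi^*=\chi^*_{n_0}$ is simple and that a certain cubic coefficient $\beta_{n_0}$ is nonzero. It is proved in \cite[Theorems~1.1 and~1.3]{CRS} that the bifurcation at $p_{n_0}$ is a pitchfork, and that each $\cC_{n_0}^\pm$ has one of three properties: it is not compact, it returns to $u^*$ at another value of $\chi$, or it contains a nonconstant $u$ orthogonal to $\phi_{n_0}$. In the first case $\chi$ is unbounded on it, provided that
\begin{equation}\label{old}
1\le m\le\alpha+2,\qquad 0<\gamma\le\alpha+1.
\end{equation}
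Moreover, \cite[Theorem~1.4]{CRS} shows that the gradients of solutions with $\chi_j\to\infty$ blow up near some point, along a subsequence, if
\begin{equation}\label{open}
\liminf_{j\to\infty}\max u_j>u^*.
\end{equation}
The existence of solutions satisfying \eqref{open} is stated as open in \cite[Remark~1.3(1)]{CRS}.

\subsection{Statements of the main results and remarks}

We extend solutions to even $2L$-periodic functions and put $\T=\R/2L\Z$. The extensions solve an analytic system of ODEs. Hence, for $(\chi,u)\in\cS$, the number
\[
N(u)=\#\{x\in[0,L):v'(x)=0\}
\]
is finite, and $v'$ has $2N(u)$ zeros in $\T$. Our first theorem places no restriction on the exponents.

\begin{theorem}[Critical points along the branches]\label{T1}
There is an integer $N_0$, independent of $\chi$, with the following properties.
\begin{itemize}
\item[(1)] If $(\chi,u)\in\cS$ and $N(u)>N_0$, then every zero of $v'$ is simple.
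\item[(2)] If $n>N_0$, then $\chi_n^*$ is simple, and
$\cK_n=\{(\chi,u)\in\cS:N(u)=n\}\cup\{p_n\}$
is open and closed in $\widehat\cS$. In particular, $\cC_n\subset\cK_n$.
\item[(3)] For every $n\ge1$, we have $N\le\max\{n,N_0\}$ on $\cC_n\cap\cS$.
\end{itemize}
\end{theorem}

The next theorem removes the alternatives. Its hypothesis, which is strictly weaker than \eqref{old}, is
\begin{equation}\label{H}\tag{H}
m\ge1\quad\text{and}\quad m+\gamma\le2\alpha+3,\quad\text{the last inequality being strict if }\gamma>\alpha+1.
\end{equation}

\begin{theorem}[Unbounded continuation]\label{T2}
Assume \eqref{H}.
\begin{itemize}
\item[(1)] For every $n\ge1$, the projection of $\cC_n$ to the $\chi$-axis contains $[\chi_n^*,\infty)$.
\item[(2)] If $\chi_n^*$ is simple, the same holds for both $\cC_n^+$ and $\cC_n^-$.
\item[(3)] A nonconstant solution exists for every $\chi>\chi^*$ that is not a double critical value. For $n>N_0$ and every $\chi>\chi_n^*$, there are at least two solutions with $N=n$. Hence there are at least $\frac{2L}{\pi}\sqrt{K\chi}-C$ nonconstant solutions, with $C$ independent of $\chi$.
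\end{itemize}
\end{theorem}

\begin{remark}
Part (2) shows that the first alternative of \cite[Theorem~1.3(1)]{CRS} always holds under \eqref{H}. It does not require $\beta_{n_0}\ne0$. Part (1) also covers the lengths $L$ at which two modes lose stability together, which are excluded in~\cite{CRS}.

To rule out bounded branches we pass to the highest mode on the branch. This device goes back to Nishiura~\cite{Ni} and Takagi~\cite{Ta}; see also Jang, Ni, and Tang~\cite{JNT}. It gives no information on the shape of the solutions. For that we need Theorem~\ref{T1}.
\end{remark}

To describe the spikes, let $m\ge1$ and let $(Q,S)$ solve
\begin{equation}\label{Q}
Q'=-Q^mS,\qquad S'=Q^\gamma,\qquad Q(0)=1,\quad S(0)=0.
\end{equation}
Then $Q$ is positive and even, decreases to $0$ on $[0,\infty)$, and $S^2=2\int_Q^1\tau^{\gamma-m}d\tau$. Thus, for $p>0$,
\[
I_p:=\int_\R Q^p\,ds=\sqrt2\int_0^1t^{p-m}\Big(\int_t^1\tau^{\gamma-m}d\tau\Big)^{-1/2}dt .
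\]
The behavior of the integrand at $t=0$ shows that
\begin{equation}\label{Ip}
I_p<\infty\iff p>\min\{m-1,\ h/2\}.
\end{equation}
Define
\[
M_*=u^*\big(I_1/I_{1+\alpha}\big)^{1/\alpha}\quad\text{if }I_1<\infty,\qquad M_*=\infty\quad\text{otherwise}.
\]
Since $Q(s)<1$ for $s\neq0$, we have $M_*>u^*$.

\begin{theorem}[Spikes along every branch]\label{T3}
Let $m\ge1$. Let $(\chi_j,u_j)\in\cS$ satisfy $\chi_j\to\infty$ and $\sup_jN(u_j)<\infty$; the last condition is automatic if the sequence lies on one branch $\cC_n$. Then
\[
\liminf_{j\to\infty}\max u_j\ge M_*>u^*.
\]
In particular, $\max u_j\to\infty$ if $m\ge2$ and $m+\gamma\ge3$.
\end{theorem}

\begin{remark}
Theorems~\ref{T2} and~\ref{T3} answer the question of \cite{CRS} under \eqref{H}. Every branch carries sequences with $\chi_j\to\infty$, and every such sequence satisfies \eqref{open}. The bound on $N$ cannot be omitted, because there are solutions arbitrarily close to $p_n$ for all $n$.
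\end{remark}

Our last theorem gives the exact limit in a range of exponents that contains $m=\gamma=1$ with arbitrary $\alpha$ and $\beta$.

\begin{theorem}[Height, profile, and position of the spikes]\label{T4}
Assume $m\ge1$, $\gamma\ge1$, and $m+\gamma<3$. Put $d=\gamma+1-m>0$.
\begin{itemize}
\item[(1)] For every sequence as in Theorem~\ref{T3}, $\max u_j\to M_*<\infty$. Along a subsequence, there are an integer $k\ge1$, a set $\Xi\in\{2\ell\Z,\ \ell+2\ell\Z\}$ with $\ell=L/k$, and $2L$-periodic sets $\Xi_j\to\Xi$ with $k$ points per period, such that, uniformly in $x$,
\begin{gather}
u_j(x)-M_*\,Q\Big(\sqrt{\nu\chi_jM_*^h}\,\dist(x,\Xi_j)\Big)\longrightarrow0,\label{ulim}\\
\sqrt{\chi_j}\,v_j(x)\longrightarrow\sqrt{\frac{2\nu M_*^d}{\mu d}}\;
\frac{\cosh\big(\sqrt\mu\,(\ell-\dist(x,\Xi))\big)}{\sinh(\sqrt\mu\,\ell)}.\label{vlim}
\end{gather}
\item[(2)] Conversely, for every $k\ge1$ and either choice of $\Xi$, there is a family of solutions, defined for all large $\chi$, that satisfies \eqref{ulim} and \eqref{vlim}.
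\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] In this range, with $\mathrm B$ the Beta function,
\[
M_*=u^*\left(\frac{\mathrm B\big(\frac{2-m}{d},\frac12\big)}{\mathrm B\big(\frac{2+\alpha-m}{d},\frac12\big)}\right)^{1/\alpha}.
\]
So $\beta$, which affects both the threshold and the direction of the local bifurcation~\cite{CRS}, has no effect on the height or profile of the spikes.
\item[(2)] For $m=\gamma=\alpha=1$ we get $Q(s)=\operatorname{sech}^2(s/\sqrt2)$ and $M_*=\frac32u^*$. If also $\beta=0$, the existence of such spikes is due to \cite{KWX}. Part (1) describes all solutions on all branches, and appears to be new even in that case.
\item[(3)] We do not study stability, and for $n\le N_0$ we do not determine which $k$ occur on $\cC_n$.
\end{itemize}
\end{remark}

Theorems~\ref{T1}, \ref{T2}, \ref{T3}, and~\ref{T4} are proved in Sections~\ref{S2}, \ref{S3}, \ref{S4}, and~\ref{S5}, respectively. Positive constants $c,C$ are independent of $\chi$ and of the solution, and $A\asymp B$ means $cB\le A\le CB$. We often omit the index $j$ of a sequence.

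\section{Critical points of the signal and proof of Theorem~\ref{T1}}\label{S2}

In this section we attach a frequency $\omega$ to each solution. We show that $v'$ has only simple zeros when $\omega$ is large, and boundedly many zeros when $\omega$ is bounded.

\subsection{A first-order system and its energy}

Let $f(u)=au-bu^{1+\alpha}$ and $F(x)=\int_0^xf(u)$. A solution satisfies $F(L)=0$ and
\begin{equation}\label{flux}
u'=\chi u^m(1+v)^{-\beta}v'-F,\qquad v''=\mu v-\nu u^\gamma.
\end{equation}
Hence $u$ takes the value $u^*$. As in \cite[Lemma~4.1]{CRS}, the identity $F(L)=0$ and H\"older's inequality give
\begin{equation}\label{basic}
\int_0^Lu^{1+\alpha}=(u^*)^\alpha\int_0^Lu,\qquad \int_0^Lu\le Lu^*,\qquad
\|F\|_\infty\le\int_0^L|f(u)|\le2a\int_0^Lu.
\end{equation}
Introduce
\[
r=\Big(\frac{\mu v}\nu\Big)^{1/\gamma},\quad W=\frac ur,\quad y=\frac{v'}v,\quad g=-\frac Fr,\quad
q=\frac{\chi r^{m-1}v}{(1+v)^\beta},\quad \omega=\sqrt{q(0)}.
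\]
Then $u'=r(qW^my+g)$, $v''=\mu v(1-W^\gamma)$, and
\begin{equation}\label{sys}
W'=\Big(qW^m-\frac W\gamma\Big)y+g,\qquad y'=\mu(1-W^\gamma)-y^2,\qquad g'=-\frac{f(u)}r-\frac{gy}\gamma.
\end{equation}
Evaluating the second equation at the extrema of $y$ gives $|y|\le\sqrt\mu$. The logarithmic derivatives of $v$, $1+v$, $r$, and $q$ are bounded by $C|y|$. So each of these functions is comparable to its value at $0$; in particular $q\asymp\omega^2$. The maximum principle gives $\max r\le\max u$, and therefore
\begin{equation}\label{atmax}
W\ge1\quad\text{and}\quad qW^my=-g\qquad\text{at every global maximum point of }u.
\end{equation}

If $W\le\Lambda$ on an interval $I$ of length at most $2L$, then
\begin{equation}\label{gvar}
\int_I\frac{|f(u)|}r\le C_\Lambda,\qquad\text{and so}\qquad
\Big|g(x)-\frac{r(x_0)}{r(x)}g(x_0)\Big|\le C_\Lambda\quad(x,x_0\in I).
\end{equation}
Indeed, if $\min r\le1$ the integrand is bounded, and otherwise \eqref{basic} applies.

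Define
\[
Y=qy+g,\qquad P(W)=\int_1^W(t^\gamma-1)t^{-m}dt\ge0,\qquad E=\frac{Y^2}{2\mu q}+P(W),
\]
and put $\delta_0=\min\{P(1/2),P(2)\}$. Where $E\le\delta_0$, we have $1/2\le W\le2$ and $|W-1|\le C\sqrt E$.

\begin{lemma}\label{Lenergy}
Let $\omega\ge1$. At every point where $E\le\delta_0$ and $|g|\le\Lambda\omega$,
\[
E'\le C_\Lambda(1+g^-)E+\frac{C_\Lambda}\omega\Big(\frac{|g|}\omega+\frac{|f(u)|}r\Big)\sqrt E,\qquad g^-=\max\{-g,0\}.
\]
\end{lemma}

\begin{proof}
By \eqref{sys}, $W'=W^mY+(1-W^m)g-Wy/\gamma$ and $Y'=\mu q(1-W^\gamma)+\mathcal R$, where
\[
\mathcal R=q'y-qy^2-gy/\gamma-f(u)/r.
\]
The terms $\pm(W^\gamma-1)Y$ cancel in $E'$, leaving
\[
E'=-(W^\gamma-1)(1-W^{-m})g-\frac{(W^\gamma-1)W^{1-m}y}\gamma+\frac{Y\mathcal R}{\mu q}-\frac{q'Y^2}{2\mu q^2}.
\]
Since $0\le(W^\gamma-1)(1-W^{-m})\le CE$, the first term is at most $Cg^-E$. Next, $|Y|\le C\omega\sqrt E$, so
\begin{equation}\label{ybound}
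|y|\le C\Big(\frac{\sqrt E}\omega+\frac{|g|}{\omega^2}\Big)\le\frac{C_\Lambda}\omega.
\end{equation}
Thus $|\mathcal R|\le C_\Lambda\omega|y|+|f(u)|/r$, and the last three terms are bounded by $C_\Lambda\sqrt E\,\big(|y|+|f(u)|/(r\omega)\big)$. The first inequality in \eqref{ybound} finishes the proof.
\end{proof}

We shall use the following rescaling several times. Given solutions with $\omega_j\to\infty$ and points $x_j$, set
\[
\hat\omega_j=\sqrt{q_j(x_j)},\qquad s=\hat\omega_j(x-x_j),\qquad Z_j=\hat\omega_jy_j,\qquad \kappa_j=g_j(x_j)/\hat\omega_j.
\]
On bounded $s$-intervals containing $0$ on which $W_j$ is uniformly bounded, \eqref{sys} and \eqref{gvar} give
\begin{equation}\label{resc}
\dot W_j=(1+o(1))W_j^mZ_j+(1+o(1))\kappa_j+o(1),\qquad \dot Z_j=\mu(1-W_j^\gamma)-y_j^2,
\end{equation}
where the dot denotes $d/ds$. Suppose that $\kappa_j\to\kappa\in\R$ and that $(W_j,Z_j)|_{s=0}$ converges in $(0,\infty)\times\R$. By continuous dependence, $(W_j,Z_j)$ converges to a solution of
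\begin{equation}\label{lim}
\dot W=W^mZ+\kappa,\qquad \dot Z=\mu(1-W^\gamma),
\end{equation}
locally uniformly on its interval of existence in $\{W>0\}$. Moreover,
\begin{equation}\label{Hdot}
E_j\to H:=\frac{(Z+\kappa)^2}{2\mu}+P(W),\qquad \dot H=-\kappa(W^\gamma-1)(1-W^{-m}).
\end{equation}

\subsection{Zeros of $v'$ at large and at bounded frequency}

\begin{lemma}\label{Lsmall}
Let $(\chi_j,u_j)\in\cS$ with $\omega_j\to\infty$. Suppose that $E_j(x_j)\to0$ and $|g_j(x_j)|\le C\omega_j$ at some points $x_j$. Then all zeros of $v_j'$ are simple for large $j$, and $N(u_j)\to\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $u_j\to u^*$ uniformly.

Since $E$ is even and $g$ is odd, we may assume $g(x_j)\ge0$. Consider the largest interval $[x_j,\bar x]\subset[x_j,x_j+2L]$ on which $E\le\delta_0$. There $-C\le g\le C\omega$, by \eqref{gvar}. Apply Lemma~\ref{Lenergy} and Gronwall's inequality to $\sqrt{E+\eta}$, and let $\eta\downarrow0$. This gives
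\begin{equation}\label{gron}
\max_{[x_j,\bar x]}\sqrt E\le C\sqrt{E(x_j)}+\frac C\omega\int_{x_j}^{\bar x}\Big(\frac{|g|}\omega+\frac{|f(u)|}r\Big).
\end{equation}
The right side tends to zero by \eqref{gvar}. Hence $\bar x=x_j+2L$ for large $j$. It follows that $W\to1$ and, by \eqref{ybound}, that $y\to0$, both uniformly. Thus $\max u/\min u\to1$. As $u$ takes the value $u^*$, both $u$ and $r$ tend to $u^*$.

\smallskip\noindent\textbf{Step 2.} We show that the zeros are simple.

Let $A=\|W-1\|_\infty$, which is positive because $v$ is not constant. Then $v''=O(A)$, so $v'=O(A)$, and the oscillation of $u=rW$ is $O(A)$. Therefore
\begin{equation}\label{OA}
|y|+|f(u)|+|g|\le CA.
\end{equation}
At a multiple zero of $v'$ we have $y=0$ and $W=1$, so $E=g^2/(2\mu q)\le CA^2/\omega^2$. Suppose that such zeros exist along a subsequence, and use them as the points $x_j$ in Step~1. Then \eqref{gron} and \eqref{OA} give $A\le C\max\sqrt E\le CA/\omega$, which is false for large $j$.

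\smallskip\noindent\textbf{Step 3.} We count the zeros.

Rescale at a point where $|W-1|=A$. There $W'=0$, so $y=O(A/\omega^2)$. By \eqref{sys} and \eqref{OA}, the functions $\tilde W=(W-1)/A$ and $\tilde Z=Z/A$ satisfy
\[
\frac{d\tilde W}{ds}=(1+o(1))\tilde Z+o(1),\qquad \frac{d\tilde Z}{ds}=-\mu\gamma\tilde W+o(1),\qquad
|\tilde W(0)|=1,\quad\tilde Z(0)\to0.
\]
Up to sign, $\tilde Z$ converges locally uniformly to $\sqrt{\mu\gamma}\sin(\sqrt{\mu\gamma}\,s)$. Hence $N(u_j)\to\infty$.
\end{proof}

\begin{lemma}\label{Lsimple}
There is $\omega_0$ such that all zeros of $v'$ are simple whenever $(\chi,u)\in\cS$ and $\omega\ge\omega_0$.
\end{lemma}

\begin{proof}
Suppose that $\omega_j\to\infty$ and that $x_j$ is a multiple zero of $v_j'$. Rescale at $x_j$, so that $(W_j,Z_j)(0)=(1,0)$. By reflection and extraction, we may assume $0\le\kappa_j\to\kappa\in[0,\infty]$. If $\kappa=0$, then $E_j(x_j)=\kappa_j^2/(2\mu)\to0$, which contradicts Lemma~\ref{Lsmall}.

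Suppose that $\kappa=\infty$. Let $[s_j,0]\subset[-1,0]$ be the largest interval on which $W_j\le2$. By \eqref{resc} and $y_j^2\le\mu$, we have $|Z_j|\le C$ there, and then $\dot W_j\ge\kappa_j/2$. Thus $s_j=-1$ and $W_j(-1)\le1-\kappa_j/2<0$, which is impossible.

Finally, let $0<\kappa<\infty$, and consider the solution of \eqref{lim} starting at $(1,0)$. Since $\dot W(0)>0$, \eqref{Hdot} shows that, for a small $s_0>0$,
\[
H(s)\le H(s_0)<H(0)=\kappa^2/(2\mu)\qquad(s\ge s_0).
\]
Hence $-2\kappa\le Z\le-c<0$ for $s\ge s_0$. Then $\dot W>0$ when $W$ is small, and $\dot W<0$ when $W$ is large. So the forward orbit stays in a compact subset of $\{W>0\}$. The only invariant subset of $\{\dot H=0\}=\{W=1\}$ is the point $(1,-\kappa)$, and LaSalle's principle gives $H(s)\to0$. A diagonal argument now yields points $x_j'$ with $E_j(x_j')\to0$ and $g_j(x_j')/\hat\omega_j\to\kappa$. This again contradicts Lemma~\ref{Lsmall}.
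\end{proof}

\begin{lemma}\label{Lcount}
For every $\bar\omega$, the function $N$ is bounded on $\{(\chi,u)\in\cS:\omega\le\bar\omega\}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence in this set for which four consecutive zeros of $v'$ span an interval $I$ of length $\delta\to0$. By Rolle's theorem, $W=1$ at three points of $I$. So $W'$ has at least two zeros in $I$, and $W\le1$ at some zero $x_0\in I$ of $W'$.

By \eqref{sys}, $g(x_0)$ is bounded. By \eqref{sys} and \eqref{gvar}, $|W'|\le C$ on either side of $x_0$ for as long as $W\le2$, hence on a neighborhood of fixed size. Consequently $W\to1$ on $I$, and $W\ge1/2$ on an interval of fixed length. Now \eqref{basic} gives $r\le C$, so $f'(u)$ is bounded on $I$. The function $B=qW^m-W/\gamma$ and its derivative are also bounded on $I$.

Let $\|\cdot\|$ be the supremum norm on $I$, and put $G=\|g\|$. Both $y$ and $W-1$ vanish somewhere in $I$, so
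\[
\|y\|\le\delta\|y'\|,\qquad\|y'\|\le C(\|W-1\|+\|y\|),\qquad\|W-1\|\le C\delta(\|y\|+G).
\]
For small $\delta$ these imply $\|y\|+\|y'\|\le C\delta G$.

The function $rW'=rBy-F$ has two zeros in $I$, so its derivative has one. Therefore each of $|F|$ and $|F'|$ is at most $Cr(x_0)\delta G$ at some point of $I$. Moreover, $|F''|=|f'(u)u'|\le Cr(x_0)G$ on $I$. Integrating twice gives $\|F\|\le Cr(x_0)\delta G$, that is, $G\le C\delta G$. Thus $G=0$ and $y\equiv0$ on $I$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $X$ be the space of even functions in $C^1(\T)$. For $w\in X$, put $u=u^*e^w$ and $v=(\mu-\partial_{xx})^{-1}(\nu u^\gamma)$. Then $u$ is a solution if and only if $w$ is a fixed point of
\[
\mathcal T(\chi,w)=(a\alpha-\partial_{xx})^{-1}\Big[(w')^2-\frac\chi u\Big(\frac{u^mv'}{(1+v)^\beta}\Big)'+a(1+\alpha w-e^{\alpha w})\Big].
\]
We identify $u$ with $w$. The map $\mathcal T:\R\times X\to X$ is smooth and compact, and
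\begin{equation}\label{linear}
\mathcal T(\chi,w)=\chi\mathcal Lw+o(\|w\|),\qquad\mathcal L1=0,\qquad\mathcal L\phi_n=\phi_n/\chi_n^*,
\end{equation}
locally uniformly in $\chi$. The operator $\mathcal L$ is compact, and is symmetric in $L^2$.

\begin{proof}[Proof of Theorem~\ref{T1}]
First suppose that points $(\chi_j,u_j)\in\cS$ converge to $(\chi,u^*)$. By \eqref{linear}, a subsequence of $w_j/\|w_j\|$ converges to some $\phi\ne0$ with $\phi=\chi\mathcal L\phi$. So $\chi=\chi_k^*$ for some $k$. If this value is simple, then $v_j'/\|w_j\|$ converges in $C^1$ to a nonzero multiple of $\phi_k'$ along that subsequence. Hence
\begin{equation}\label{near}
N=k\text{ on a neighborhood of }p_k\text{ in }\cS,\quad\text{if }\chi_k^*\text{ is simple}.
\end{equation}
For $\chi=0$ the maximum principle gives $u\equiv u^*$. It follows that $\widehat\cS$ is closed in $\R\times X$.

The function $\omega$ is continuous on $\widehat\cS$. Choose $\bar\omega>\omega_0$ larger than its value at every $p_k$ with $\chi_k^*$ double. Choose $N_0$ larger than all such $k$, and larger than the bound of Lemma~\ref{Lcount} for $\bar\omega$. If $N(u)>N_0$, then $\omega>\bar\omega$, and Lemma~\ref{Lsimple} gives (1).

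Let $n>N_0$. The function $N$ is constant near any solution for which all zeros of $v'$ are simple. Together with (1) and \eqref{near}, this shows that $\cK_n$ is open. A limit point of $\cK_n$ has $\omega\ge\bar\omega$. So it is either a nonconstant solution with only simple zeros, or a point $p_k$ with $\chi_k^*$ simple. In the first case $N=n$, and in the second $k=n$. Thus $\cK_n$ is closed, which proves (2).

If $n\le N_0$, the connected set $\cC_n$ is disjoint from every $\cK_k$ with $k>N_0$. This and (2) prove (3).
\end{proof}

\section{Continuation of the branches and proof of Theorem~\ref{T2}}\label{S3}

In this section we bound the solutions for bounded $\chi$, and then apply global bifurcation theory in spaces of periodic functions.

\subsection{The inner profile and a priori bounds}

\begin{lemma}\label{Lblow}
Let $m\ge1$ and $(\chi_j,u_j)\in\cS$. Let $x_j$ be a zero of $u_j'$ or of $v_j'$, and put $t_j=u_j(x_j)$ and $\psi_j=(1+v_j(x_j))^{-\beta}$. Suppose that $\varepsilon_j>0$ and
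\[
t_j\ge c,\qquad\|v_j\|_\infty/t_j^\gamma\to0,\qquad\varepsilon_j\to0,\qquad
\theta_j:=\nu\chi_j\psi_jt_j^h\varepsilon_j^2\to\theta\in[0,\infty).
\]
Then, locally uniformly in $s$,
\[
U_j:=\frac{u_j(x_j+\varepsilon_js)}{t_j}\to Q(\sqrt\theta s),\qquad
S_j:=-\varepsilon_j\chi_j\psi_jt_j^{m-1}v_j'(x_j+\varepsilon_js)\to\sqrt\theta\,S(\sqrt\theta s).
\]
\end{lemma}

\begin{proof}
By \eqref{flux}, \eqref{basic}, and $|y|\le\sqrt\mu$,
\[
\dot U_j=-(1+o(1))U_j^mS_j+O(\varepsilon_j),\qquad\dot S_j=\theta_jU_j^\gamma+o(1)
\]
on bounded intervals. Also $U_j(0)=1$ and $S_j(0)=O(\varepsilon_j)$. The claim follows from \eqref{Q} and continuous dependence.
\end{proof}

\begin{lemma}\label{Lapriori}
Assume \eqref{H}. For every $\bar\chi$, the solutions with $0\le\chi\le\bar\chi$ form a bounded subset of $\R\times X$.
\end{lemma}

\begin{proof}
Suppose that $\chi_j\le\bar\chi$ and $t_j=u_j(x_j)=\max u_j\to\infty$. Then $u_j/t_j\le1$, and $u_j/t_j\to0$ in $L^1$. Since $v_j\asymp\int_0^Lu_j^\gamma$, we get $\|v_j\|_\infty/t_j^\gamma\to0$. Apply Lemma~\ref{Lblow} along a subsequence, with
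\[
\varepsilon_j=\min\{(\nu\chi_j\psi_jt_j^h)^{-1/2},\ t_j^{-1}\}.
\]
Here $\theta\le1$, so $Q(\sqrt\theta s)\ge Q(s)$. For every $R>0$, \eqref{basic} gives
\[
2L(u^*)^{1+\alpha}\ge\int_\T u_j^{1+\alpha}\ge\min\{ct_j^{1+\alpha-h/2},\ t_j^\alpha\}\Big(\int_{-R}^RQ^{1+\alpha}-o(1)\Big).
\]
This is impossible if $h<2\alpha+2$. If $h=2\alpha+2$, then \eqref{H} gives $m-1\ge\alpha+1$. So $I_{1+\alpha}=\infty$ by \eqref{Ip}, and a large $R$ again gives a contradiction.

Thus $u$ is bounded, and so are $v$, $v'$, and $u'$. Since $m\ge1$, we can write $u'=c_1(x)u-F$ and $F'=c_2(x)u$ with bounded coefficients. At a minimum point of $u$ we have $|F|\le C\min u$. Gronwall's inequality then gives $u^*\le\max u\le C\min u$. Hence $w$ is bounded in $C^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

We use Rabinowitz's theorem \cite[Theorem~1.3]{Ra} in the following form. Let $\mathcal T(\chi,w)=\chi\mathcal Lw+o(\|w\|)$, locally uniformly in $\chi$, be a continuous compact map on a Banach space, with $\mathcal L$ linear and compact. Let $1/\bar\chi$ be an eigenvalue of $\mathcal L$ of odd algebraic multiplicity. Then the closure of the set of nontrivial fixed points has a component through $(\bar\chi,0)$. This component is unbounded, or contains $(\hat\chi,0)$ for another eigenvalue $1/\hat\chi$.

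\begin{proof}[Proof of Theorem~\ref{T2}]
(1) Let $X_n\subset X$ consist of the functions of period $2L/n$. It is invariant under $\mathcal T$, and the nonzero eigenvalues of $\mathcal L$ on $X_n$ are $1/\chi_{in}^*$, $i\ge1$. Let $\cD_n\subset\cC_n$ be the component containing $p_n$ of
\[
\big(\cS\cap(\R\times X_n)\big)\cup\{p_{in}:i\ge1\}.
\]
Suppose that $\cD_n$ is bounded. Since $\chi_k^*\to\infty$, there is a largest multiple $k$ of $n$ with $p_k\in\cD_n$. By maximality, $\chi_{ik}^*\ne\chi_k^*$ for $i\ge2$. So $1/\chi_k^*$ is an algebraically simple eigenvalue on $X_k$.

Rabinowitz's theorem in $X_k$ gives a continuum through $p_k$. It cannot reach $\chi=0$, so it lies in $\cD_n$ and is bounded. It therefore contains $p_{ik}$ for some $i\ge2$, contrary to the choice of $k$. Hence $\cD_n$ is unbounded. By Lemma~\ref{Lapriori} and connectedness, its projection contains $[\chi_n^*,\infty)$.

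\smallskip
(2) The Crandall--Rabinowitz theorem applies both in $X$ and in $X_n$. By its uniqueness statement, the local arc at $p_n$ lies in $\cD_n$. The translation $\tau u=u(\cdot+L/n)$ maps $\cD_n$ onto itself and preserves $\chi$. It acts on the arc by $s\mapsto-s$.

Let $\cD'=\cD_n\setminus(\cG_n^-\cup\{p_n\}\cup\cG_n^+)$, a closed set, and let $e^\pm\in\cD'$ be the endpoints of the removed arc. A relatively open and closed subset of $\cD'$ containing neither endpoint is open and closed in $\cD_n$, and so is empty. Hence $\cD'=\cD^+\cup\cD^-$, where $\cD^\pm$ is the component of $e^\pm$; the two may coincide. Since $\tau\cD^+=\cD^-$, the coordinate $\chi$ is unbounded on both. Finally, $\cD^\pm\cup\cG_n^\pm\cup\{p_n\}$ is connected and misses $\cG_n^\mp$, so it lies in $\cC_n^\pm$.

\smallskip
(3) Choose $n$ with $\chi_n^*=\chi^*$. If $\chi>\chi^*$ is not critical, (1) gives a nonconstant solution. Let $\chi_k^*>\chi^*$ be simple, and suppose that $p_k$ is the only point of $\cC_n$ at this level. On the local arc at $p_k$, the function $\chi(s)-\chi_k^*$ is even and nonzero for $s\ne0$, so it has one sign. Then one of the nonempty sets $\cC_n\cap\{\chi<\chi_k^*\}$ and $\cC_n\cap\{\chi>\chi_k^*\}$ is open and closed in $\cC_n$, which is impossible.

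For $n>N_0$ and $\chi>\chi_n^*$, the set $\cD_n\subset\cK_n$ contains a solution $(\chi,u)$ with $N(u)=n$. The zeros of $v'$ are then exactly the multiples of $L/n$. So $v$ is strictly monotone on $[0,L/n]$, and $\tau u\ne u$ is a second solution. The count follows from $K\chi_n^*=\lambda_n+O(1)$.
\end{proof}

\section{Spike formation and proof of Theorem~\ref{T3}}\label{S4}

In this section we show that a bounded sequence with bounded $N$ splits into finitely many rescaled copies of $Q$. The identity $\int f(u)=0$ then forces one of them to be tall.

\begin{lemma}\label{Lcross}
Let $m\ge1$. Let $(\chi_j,u_j)\in\cS$ have $\omega_j\to\infty$, with $N(u_j)$ and $\|g_j\|_\infty$ bounded. Assume that $m\le\gamma+1$ or that $\|W_j\|_\infty$ is bounded. Then, for every $\Lambda>1$,
\[
\omega_j\min\{|y_j(x)|:\Lambda^{-1}\le W_j(x)\le\Lambda\}\to\infty.
\]
\end{lemma}

\begin{proof}
Otherwise, rescaling along a subsequence gives a solution of \eqref{lim} with $\kappa=0$. On it, $H$ is constant. If $H=0$, Lemma~\ref{Lsmall} gives $N(u_j)\to\infty$, a contradiction.

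Let $H>0$. Since $m\ge1$, we have $P(0+)=\infty$, so $W$ is bounded away from zero. It is also bounded above, either by assumption or because $P(\infty)=\infty$ when $m\le\gamma+1$. The orbit thus stays in a compact part of a regular level curve of $H$ without equilibria, and so is periodic. Then $Z=\dot W/W^m$ changes sign infinitely often, and again $N(u_j)\to\infty$.
\end{proof}

For $t>0$, put $Q_t(s)=tQ(\sqrt{\nu t^h}\,s)$. Then
\begin{equation}\label{balance}
\int_\R f(Q_t)\,ds=
\begin{cases}
at(\nu t^h)^{-1/2}I_1\big(1-(t/M_*)^\alpha\big),&I_1<\infty,\\
+\infty,&I_1=\infty.
\end{cases}
\end{equation}
The second case holds because $f(Q_t)\ge aQ_t/2$ for large $|s|$.

\begin{lemma}\label{Ldecomp}
Under the hypotheses of Theorem~\ref{T3}, assume that $\|u_j\|_\infty$ is bounded. Then $v_j\to0$ uniformly. Along a subsequence, there are $k\ge1$, zeros $\xi_j^1,\dots,\xi_j^k\in\T$ of $v_j'$, and numbers $t_1,\dots,t_k>0$ such that:
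\begin{itemize}
\item[(1)] $u_j(\xi_j^i+s/\sqrt{\chi_j})\to Q_{t_i}(s)$ locally uniformly, and $\sqrt{\chi_j}\dist(\xi_j^i,\xi_j^l)\to\infty$ for $i\ne l$;
\item[(2)] with $\Xi_j=\{\xi_j^1,\dots,\xi_j^k\}$ and $O_{j,R}=\{x\in\T:\sqrt{\chi_j}\dist(x,\Xi_j)\ge R\}$,
\[
\lim_{R\to\infty}\limsup_{j\to\infty}\ \sup_{O_{j,R}}u_j=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $v_j\not\to0$, then $v_j\asymp1$ along a subsequence. Then $\omega_j^2\asymp\chi_j$, and $W_j$ and $g_j$ are bounded. By \eqref{atmax}, $W_j\ge1$ and $\omega_jy_j\to0$ at a maximum point of $u_j$. This contradicts Lemma~\ref{Lcross}. So $v_j\to0$, and hence $\int_\T u_j^\gamma\to0$.

After extraction, $N(u_j)$ is constant and the value of $u_j$ at each of the ordered zeros of $v_j'$ converges. Let $\xi_j^i$ be the zeros for which the limit $t_i$ is positive. Lemma~\ref{Lblow} with $\varepsilon_j=\chi_j^{-1/2}$ gives the convergence in (1). For fixed $R$ and large $j$, it follows that $v_j''<0$ within distance $R/\sqrt{\chi_j}$ of $\xi_j^i$. No other zero of $v_j'$ lies there, which completes (1).

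Now let $u_j(z_j)\ge\eta>0$ along a subsequence. The component $J_j$ of $\{u_j>\eta/2\}$ containing $z_j$ is a proper arc for large $j$. Apply Lemma~\ref{Lblow} at a maximum point of $u_j$ in $J_j$, after a further extraction. Since $Q$ decays, $|J_j|=O(\chi_j^{-1/2})$. Since $S$ changes sign at $0$, the arc $J_j$ contains a zero of $v_j'$, which must belong to $\Xi_j$. Thus $\sqrt{\chi_j}\dist(z_j,\Xi_j)$ is bounded along this subsequence. This proves (2). It also shows that $k\ge1$, because $\max u_j\ge u^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $\max u_j\to M<M_*$ along a subsequence. Lemma~\ref{Ldecomp} applies, and every $t_i\le M$. By \eqref{balance}, we can fix $R$ so large that $\int_{-R}^Rf(Q_{t_i})>0$ for all $i$, and also $u_j<u^*$ on $O_{j,R}$ for large $j$. Then $f(u_j)>0$ on $O_{j,R}$, and
\[
0=\sqrt{\chi_j}\int_\T f(u_j)\ge\sum_{i=1}^k\int_{-R}^Rf(Q_{t_i})\,ds+o(1),
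\]
a contradiction. The assertion about branches is Theorem~\ref{T1}(3). By \eqref{Ip}, $M_*=\infty$ exactly when $m\ge2$ and $m+\gamma\ge3$.
\end{proof}

\section{Limiting patterns and proof of Theorem~\ref{T4}}\label{S5}

Throughout this section $m,\gamma\ge1$ and $m+\gamma<3$. Thus $h<2$, $m<2\le\gamma+1$, and \eqref{H} holds. Put
\[
\rho=r(0),\qquad\tilde\chi=\chi(1+v(0))^{-\beta},\qquad\text{so that}\qquad\omega^2\asymp\tilde\chi\rho^h.
\]

\begin{lemma}\label{Lfreq}
Every solution satisfies $\int_\T u\le C\rho$ and $\|g\|_\infty\le C$. Moreover, $\omega\to\infty$ as $\chi\to\infty$, uniformly over all solutions.
\end{lemma}

\begin{proof}
Since $\rho^\gamma\asymp v\asymp\int_\T u^\gamma$ and $\gamma\ge1$, H\"older's inequality and \eqref{basic} give the first two bounds.

Suppose that $\omega$ stays bounded along a sequence, and let $U=u/\rho$. Then $|U'|\le C(1+U^m)$, so $|(\ln(1+U))'|\le C(1+U)$. As $\int_\T U\le C$, it follows that $u\le C\rho$. Hence $\rho\ge c$, because $\max u\ge u^*$. Also $\rho^\gamma\le C\rho^{\gamma-1}\int_\T u$, so $\rho\le C$. Therefore $\chi\asymp\omega^2$ is bounded.
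\end{proof}

\subsection{Proof of Theorem~\ref{T4}(1)}

\begin{proof}
By Lemma~\ref{Lfreq}, Lemma~\ref{Lcross} applies to the sequence. We proceed in four steps.

\smallskip\noindent\textbf{Step 1.} We prove that, for large $j$ and all $T>0$,
\begin{equation}\label{tail}
\int_{\{u<T\}}u\le C\tilde\chi^{-1/2}(T+\rho)^{1-h/2}.
\end{equation}
All sets in this step are subsets of $\T$, and $C$ may depend on $\sup_jN(u_j)$.

On each of the $2N$ arcs where $v'$ has one sign, integrate the first equation of \eqref{flux} over $\{u<t\}$. The integral of $u'$ is an increment of $\min\{u,t\}$, and $|F|\le C\rho$. Hence
\begin{equation}\label{trunc}
\tilde\chi\int_{\{u<t\}}u^m|v'|\le C(t+\rho)\qquad(t>0).
\end{equation}

On $\{1/2\le W\le2\}$, Lemma~\ref{Lcross} gives $\omega|y|\ge1$. So $u\asymp\rho$ and $|v'|\ge c\rho^\gamma/\omega$ there, and by \eqref{trunc} this set has measure at most $C/\omega$. By \eqref{sys}, $W'$ is nonzero and has the sign of $y$ on this set. Therefore each component of $\{W<1/2\}$ and of $\{W>2\}$ contains a zero of $v'$, and there are at most $2N$ such components.

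Let $J$ be a component of $\{W<1/2\}$, with $v'(\xi)=0$ at $\xi\in J$. On $J$ we have $v''\ge c\rho^\gamma$, so $|v'|\ge c\rho^\gamma|x-\xi|$. In the variable $s=\omega(x-\xi)$, \eqref{trunc} gives $\int W^m|s|\,ds\le C$. This implies $\int W\,ds\le C$. Indeed, $W<1/2$ handles $|s|\le1$. On $|s|>1$ the bound is immediate if $m=1$, and otherwise follows from H\"older's inequality and $\int_1^\infty s^{-1/(m-1)}ds<\infty$. Altogether,
\[
\int_{\{W\le2\}}u\le C\rho/\omega\le C\tilde\chi^{-1/2}\rho^{1-h/2}.
\]

Finally, let $D_t=\{W>2,\ t\le u<2t\}$, which is empty unless $t\ge c\rho$. The function $v'$ decreases on each component of $\{W>2\}$, and $v''\le-ct^\gamma$ on $D_t$. So the part of $D_t$ where $|v'|\le\eta$ has measure at most $C\eta t^{-\gamma}$. By \eqref{trunc}, the rest has measure at most $Ct^{1-m}/(\tilde\chi\eta)$. Optimizing in $\eta$ gives $|D_t|\le C\tilde\chi^{-1/2}t^{-h/2}$. Since $h<2$, summing $2t|D_t|$ over $t=2^{-i}T$, $i\ge1$, proves \eqref{tail}.

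\smallskip\noindent\textbf{Step 2.} We show that $M_j=\max u_j$ is bounded.

By \eqref{atmax}, $W\ge1$ and $\omega y\to0$ at a maximum point. Lemma~\ref{Lcross} forces $W\to\infty$ there, that is, $\rho/M_j\to0$. Apply Lemma~\ref{Lblow} at this point, choosing $\varepsilon_j$ so that $\theta_j=1$. This is allowed because $\varepsilon_j\asymp(\tilde\chi M_j^h)^{-1/2}\le C/\omega$. By \eqref{basic}, and \eqref{tail} with $T=2M_j$,
\[
cM_j^{1+\alpha}\varepsilon_j\le\int_\T u^{1+\alpha}=(u^*)^\alpha\int_\T u\le CM_j\varepsilon_j.
\]
So $M_j\le C$.

We now pass to the subsequence of Lemma~\ref{Ldecomp}. In particular, $\rho\to0$ and $\tilde\chi/\chi\to1$. By \eqref{tail} and Lemma~\ref{Ldecomp}(2), for every $p\ge1$,
\begin{equation}\label{tight}
\sqrt{\chi_j}\int_\T u_j^p\le C_p,\qquad
\lim_{R\to\infty}\limsup_{j\to\infty}\sqrt{\chi_j}\int_{O_{j,R}}u_j^p=0.
\end{equation}

\smallskip\noindent\textbf{Step 3.} We show that every $t_i$ equals $M_*$.

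Lift the points $\xi_j^i$ to $\R$ in increasing order, with $\xi_j^{i+k}=\xi_j^i+2L$. By \eqref{tight} and $|y|\le\sqrt\mu$, the functions $V_j=\sqrt{\chi_j}\,v_j$ are bounded in $C^1$. After extraction, $\xi_j^i\to x_i$ and $V_j\to V$ uniformly. Put $z_i=\nu\int_0^\infty Q_{t_i}^\gamma>0$.

Integrate $V_j''=\mu V_j-\nu\sqrt{\chi_j}\,u_j^\gamma$ between the zeros $\xi_j^i$ and $\xi_j^{i+1}$ of $V_j'$. By \eqref{tight} and Lemma~\ref{Ldecomp}(1),
\[
\mu\int_{x_i}^{x_{i+1}}V=z_i+z_{i+1}>0.
\]
Hence $x_i<x_{i+1}$. Integrating from $\xi_j^i$ to $x$ instead, we find that $V_j'\to V'$ locally uniformly on $(x_i,x_{i+1})$, and
\begin{equation}\label{outer}
V''=\mu V\ \text{ on }(x_i,x_{i+1}),\qquad V'(x_i+)=-z_i,\qquad V'(x_{i+1}-)=z_{i+1}.
\end{equation}

By \eqref{tight}, after a further extraction, $\sqrt{\chi_j}\,F_j$ converges locally uniformly on $(x_i,x_{i+1})$ to a constant $c_i$. These constants satisfy $c_i-c_{i-1}=\int_\R f(Q_{t_i})$.

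Suppose that $c_i\ne0$. By \eqref{outer}, $V'$ takes both signs on $(x_i,x_{i+1})$. Choose a compact subinterval $J$ of positive length on which $c_iV'<0$. For large $j$, the two terms on the right of the first equation in \eqref{flux} have the same sign on $J$. So $u_j$ is monotone there, and $|u_j'|\ge c(\chi_j^{1/2}u_j^m+\chi_j^{-1/2})$. Thus
\[
|J|\le C\int_0^{\sup_lM_l}\frac{dt}{\chi_j^{1/2}t^m+\chi_j^{-1/2}}.
\]
The integrand tends to zero pointwise and is at most $\frac12t^{-m/2}$, which is integrable. This gives $|J|=0$, a contradiction. Hence all $c_i$ vanish, and \eqref{balance} gives $t_i=M_*$.

Lemma~\ref{Ldecomp} now yields \eqref{ulim}. The argument applies to every subsequence, so $\max u_j\to M_*$ along the whole sequence.

\smallskip\noindent\textbf{Step 4.} We locate the spikes.

Since $\int_0^\infty Q^\gamma=S(\infty)=\sqrt{2/d}$, all $z_i$ equal $z=(2\nu M_*^d/d)^{1/2}$. Solving \eqref{outer} gives
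\[
V(x_i)=V(x_{i+1})=\frac z{\sqrt\mu}\coth\frac{\sqrt\mu\,(x_{i+1}-x_i)}2.
\]
As $V$ is continuous, all gaps $x_{i+1}-x_i$ are equal, and so equal $2L/k=2\ell$. The set $\Xi=\{x_i\}$ is symmetric about $0$ because the $u_j$ are even. It is therefore $2\ell\Z$ or $\ell+2\ell\Z$. The solution of \eqref{outer} is then the function in \eqref{vlim}.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}(2)}

\begin{proof}
It suffices to find, for every length $L$ and all large $\chi$, a solution with $N=1$. Indeed, apply this with $L/k$ in place of $L$, extend periodically, and translate by $L/k$ if necessary. The maximum points of $v$ then form the prescribed set $\Xi$. The points $\xi_j^i$ of Lemma~\ref{Ldecomp} are strict maximum points of $v_j$, so periodicity gives $\Xi_j=\Xi$. Part (1) then yields \eqref{ulim} and \eqref{vlim}.

We deform the length of the interval. Fix $n>N_0$ so large that $\chi_{in}^*>\chi_n^*$ for all $i\ge2$, and consider \eqref{main} on $(0,l)$ for $l\in[L/n,L]$. After rescaling $x$, the maps $\mathcal T$ form a continuous compact family on one space. The proofs of Lemmas~\ref{Lsimple}, \ref{Lapriori}, and~\ref{Lfreq} use the length only through positive upper and lower bounds, so these lemmas hold uniformly in $l$.

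Hence there is $\bar\chi$ such that, for $\chi\ge\bar\chi$ and all these $l$, the function $v'$ has only simple zeros for every nonconstant solution. We also take $\bar\chi$ larger than the critical value of the first mode on $(0,l)$, for all these $l$. Consider the connected parameter set
\[
\Pi=\big((\chi_n^*,\infty)\times\{L/n\}\big)\cup\big([\bar\chi,\infty)\times[L/n,L]\big),
\]
and let $\Sigma(\chi,l)$ be the set of nonconstant solutions on $(0,l)$ with $N=1$.

Over $\Pi$, the family $\Sigma$ is open and closed among the nonconstant solutions. For $\chi\ge\bar\chi$ this follows from simplicity of the zeros, and for $l=L/n$ from Theorem~\ref{T1}(2). Nor can $\Sigma$ accumulate at $u^*$ over $\Pi$. If it did, the normalized functions $v-v^*$ would converge along a subsequence to a nonconstant monotone combination of the modes $\cos(i\pi x/l)$, $i\ge2$. But a nonconstant monotone function is not orthogonal to $\cos(\pi x/l)$. By Lemma~\ref{Lapriori} and the homotopy invariance of the Leray--Schauder degree, the fixed point index of $\Sigma(\chi,l)$ is constant on $\Pi$.

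To compute it, take $l=L/n$ and $0\le\chi\le\chi_n^*+\delta$, with $\delta>0$ small. The only critical value on $X_n$ in this range is $\chi_n^*$. By Theorem~\ref{T1}(2), the family $\Sigma\cup\{u^*\}$ is open and closed among all solutions over this range. Its index is therefore constant, and equals its value $1$ at $\chi=0$. By \eqref{linear}, $u^*$ has index $-1$ at $\chi=\chi_n^*+\delta$. So $\Sigma$ has index $2$ on $\Pi$, and $\Sigma(\chi,L)\ne\emptyset$ for every $\chi\ge\bar\chi$.
\end{proof}

\end{document}
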